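\documentclass[twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Crossed-beam thermo-refractive noise in the beamsplitters of GEO600 and other Michelson interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benthem and Levin showed that the optical standing wave in the GEO600 beamsplitter turns temperature fluctuations into white noise. Their calculation accounts for light scattered along the laser beam. We show that two further scattering channels reach the output at the same order. They originate where the laser beam crosses the unlit path to the dark port. We derive the noise in closed form with all three channels, for either polarization, for any linear readout, and with the light travel time in the arms. The white-noise power of GEO600 rises by a factor of 2.5 for s-polarization and 1.4 for p-polarization. For a thin silicon beamsplitter the factor is 40 to 50. One of the new channels survives when the standing wave is removed, as is planned for the GQuEST experiment. In a photon-counting readout with a thin plate, it alone gives about twice the noise power that the removal is meant to avoid. We bound this noise from below for non-diffusive phonon transport, and we identify a layout in which all three channels vanish.
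\end{abstract}

\maketitle

\section{Introduction and main results}

In a Michelson interferometer without arm cavities, such as GEO600, the full power of one arm passes through the beamsplitter substrate. Thermodynamic fluctuations of temperature change the refractive index $n$ of the substrate and imitate a displacement $\delta z$ of an end mirror. This thermo-refractive mechanism was identified by Braginsky, Gorodetsky and Vyatchanin \cite{BGV}, and was evaluated for a transmitted Gaussian beam in \cite{BV}.

Benthem and Levin (BL) \cite{BL} added the ellipticity of the refracted beam and its standing-wave structure. Their one-sided spectral density can be written as $S_0+S_1$, with
\begin{align}
S_0&=\frac{2k_B\kappa T^2\beta^2a'(1+\eta^{-2})}{\pi\eta\,(C\rho r_0^2\omega)^2},\label{S0}\\
S_1&=\frac{S_w}{1+(2kl_{th})^{-4}},\qquad
S_w=\frac{k_BT^2\beta^2a'}{4\pi\kappa k^2\eta r_0^2}.\label{Sw}
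\end{align}
In these formulae $\beta=\partial n/\partial T$, $\kappa$ is the thermal conductivity, $C\rho$ is the heat capacity per volume, $l_{th}=\sqrt{\kappa/(C\rho\omega)}$, and $k=2\pi n/\lambda$. The incident intensity is proportional to $\exp(-r^2/r_0^2)$. The beam crosses a plate of thickness $a$ at an internal angle $\theta$, so that $a'=a/\cos\theta$. At $45^\circ$ incidence its axis ratio is $\eta=\sqrt2\cos\theta$. The standing-wave term $S_1$ is white over many decades of frequency, with level $S_w$.

Later work has treated substrates of finite size \cite{Heinert} and the corresponding noise from charge carriers \cite{Bruns,Siegel}. Dickmann \emph{et al.} \cite{Dickmann} derived the Brownian noise of the beamsplitter surfaces from the full optical modes. Theirs is the closest calculation to ours, since its surface pressures contain the interference of two crossing beams, but for the thermo-refractive noise it adopts the BL result. Grass \emph{et al.} \cite{Grass} have recently extended the models of mechanical, thermo-elastic and coating thermo-refractive noise to the MHz band. For the thermo-refractive noise of the beamsplitter substrate, $S_0+S_1$ remains, to our knowledge, the best available expression. It has also shaped an instrument. The design of the photon-counting interferometer GQuEST avoids a standing wave in its silicon beamsplitter, because $S_1$ would raise the thermo-refractive amplitude 36-fold \cite{GQuEST}.

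The BL expression weights each index fluctuation by the local intensity of the laser beam. That weight is correct for a plate standing in one arm, but it is incomplete for the beamsplitter. The substrate contains a second optical path, which leads from the splitting coating to the dark port. This path carries no laser light, yet light scattered into it is detected. It crosses the laser beam just under the coating, and there a thermal fluctuation can deflect light into it in two ways. The beam on its way to the arm is deflected towards the coating by a fluctuation whose wavevector is normal to the coating. The same beam is deflected straight to the dark port by a fluctuation whose wavevector is parallel to the coating. The returning beam is scattered by the same two wavevectors.

The output is therefore sensitive to three thermal gratings. Their wavenumbers $Q_j$, and their weights $w_j$ as derived below, are
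\begin{align}
Q_1&=2k, & w_1&=1,\nonumber\\
Q_2&=2k\cos\theta, & w_2&=g^2\xi/\cos^2\theta,\label{Qw}\\
Q_3&=2k\sin\theta, & w_3&=g^2\xi/\sin^2\theta.\nonumber
\end{align}
For a 50:50 coating, $g^2=2$ in s-polarization and $g^2=2\cos^22\theta$ in p-polarization. The overlap of the two paths is
\begin{equation}
\xi=\frac{\sqrt\pi}{2\sigma}\,{\rm erf}\,\sigma,\qquad
\sigma=\frac{\sqrt2\,a\sin\theta}{\eta r_0}.
\label{xi}
\end{equation}
Our main result is
\begin{align}
S^{\delta z}(\omega)={}&S_0\cos^2\omega\tau\nonumber\\
&+\left(\cos^2\omega\tau+|\zeta|^2\sin^2\omega\tau\right)\sum_{j=1}^3S_j,
\label{result}\\
S_j={}&\frac{w_jS_w}{1+(Q_jl_{th})^{-4}}.\label{Sj}
\end{align}
Here $\tau=L/c$, and $L$ is the unfolded arm length. The parameter $\zeta$, defined in Eq.~(\ref{zeta}), describes the readout. It is zero for the usual phase measurement. It has unit modulus when a single sideband is detected, as in photon counting \cite{GQuEST} and, approximately, in strongly detuned signal recycling \cite{Jungkind}. The BL formula is the case $\xi=0$, $\tau=0$.

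\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Quantity & GEO600 & Thin silicon plate\\
\hline\hline
$n$ & 1.45 & 3.48\\
$k$ (m$^{-1}$) & $8.56\cdot10^6$ & $1.41\cdot10^7$\\
$\beta$ (K$^{-1}$) & $8.5\cdot10^{-6}$ & $1.8\cdot10^{-4}$\\
$\kappa$ (W/m\,K) & 1.38 & 150\\
$C\rho$ (J/m$^3$K) & $1.64\cdot10^6$ & $1.66\cdot10^6$\\
$a$ (mm) & 80 & 2\\
$r_0$ (mm) & 7.1 & 2.1\\
\hline
$\theta$ & $29.2^\circ$ & $11.7^\circ$\\
$\eta$ & 1.23 & 1.38\\
$\xi$ & 0.140 & 0.987\\
$\sqrt{S_w}$ (m\,Hz$^{-1/2}$) & $1.02\cdot10^{-20}$ & $6.0\cdot10^{-21}$\\
$w_2$ (s, p) & 0.368, 0.101 & 2.06, 1.73\\
$w_3$ (s, p) & 1.180, 0.324 & 47.8, 40.2\\
$F$ (s, p) & 2.55, 1.43 & 50.9, 43.0\\
\hline
\end{tabular}
\end{center}
\caption{Inputs (top) and derived values (bottom) for $T=300$\,K and $45^\circ$ incidence. The GEO600 inputs, with $L=1200$\,m, are those of \cite{BL}. The silicon inputs are our illustrative choice for a tabletop instrument at 1550\,nm.}
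\label{table1}
\end{table}

There are three consequences, illustrated in Table~\ref{table1}. First, the white-noise power exceeds the BL value by the factor
\begin{equation}
F=w_1+w_2+w_3=1+\frac{4g^2\xi}{\sin^22\theta}.
\label{F}
\end{equation}
For GEO600 the white strain noise $\sqrt{S^{\delta z}}/L$ changes from $8.5\cdot10^{-24}$\,Hz$^{-1/2}$ to $1.36\cdot10^{-23}$\,Hz$^{-1/2}$ (s) or $1.02\cdot10^{-23}$\,Hz$^{-1/2}$ (p). It overtakes $S_0$ at 370\,Hz or 490\,Hz, respectively. The three gratings roll off separately, at 39, 30 and 9.3\,MHz. In a thin silicon plate the two paths overlap throughout, and the BL term is only about 2\% of the white-noise power.

Second, the effect of the arm delay depends on the readout. A transfer function for beamsplitter phase noise is already used in \cite{GQuEST}, and we do not claim the factor $\cos^2\omega\tau$ as new. However, the gratings also produce amplitude noise, which is largest where the phase noise vanishes (first at 62.5\,kHz for GEO600). In a single sideband the two add to a spectrum with no notches.

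Third, removing the standing wave does not remove the white noise. If the light is split and recombined at two well-separated spots on the plate, we find
\begin{equation}
S^{\delta z}(\omega)=\tfrac12S_0+\tfrac12\left(1+|\zeta|^2\right)S_2 .
\label{travelling}
\end{equation}
For a single sideband, $S^{\delta z}\ge S_2$ at every separation. For the silicon plate of Table~\ref{table1}, $\sqrt{S_2}$ is $8.6\cdot10^{-21}$\,m\,Hz$^{-1/2}$ (s) or $7.9\cdot10^{-21}$\,m\,Hz$^{-1/2}$ (p). Simply deleting the standing-wave term from the BL formula would give $\sqrt{S_0}=1.1\cdot10^{-22}$\,m\,Hz$^{-1/2}$ at the GQuEST readout frequency of 17.6\,MHz, which is about 70 times too small.

\section{Method of calculation}

We consider lossless optics with equal arms, an exact dark fringe, and a perfect anti-reflection coating on the back of the plate. The beams are collimated and stay clear of the rim. We work to first order in $\delta n=\beta\,\delta T$. We neglect radiation pressure, thermal expansion, noise generated in the coatings, and the light transit time through the plate ($\omega na'/c=0.03$ for GEO600 at 10\,MHz). The faces are thermally insulated. The lengths $l_{th}$ and $1/Q_j$ are taken to be small compared with $d=\min(a,r_0)$. For GEO600, $l_{th}/d=0.005$ at 100\,Hz.

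The calculation has four steps.

\emph{1. The output as an overlap integral.}
We use Lorentz reciprocity, a standard tool in scattered-light problems \cite{FT}. Let $\vec E_c$ be the laser (carrier) field, with time dependence $e^{-i\omega_0t}$. The sideband at $\nu=\omega_0+\omega$ obeys
\begin{equation}
\nabla\times\nabla\times\delta\vec E-\frac{n^2\nu^2}{c^2}\delta\vec E
=\frac{2n\nu^2}{c^2}\,\delta n(\vec r,\omega)\,\vec E_c .
\end{equation}
Let $\vec E_p$ be an auxiliary probe field. It solves the source-free equation at frequency $\nu$, and is obtained by sending the detected mode backwards into the dark port. Then
\begin{align}
\nabla\cdot\big[\delta\vec E\times(\nabla\times\vec E_p)&-\vec E_p\times(\nabla\times\delta\vec E)\big]\nonumber\\
&=\frac{2n\nu^2}{c^2}\,\delta n\,\vec E_c\cdot\vec E_p .
\end{align}
Integrate this over a volume enclosing the interferometer. The surface term pairs incoming waves with outgoing ones, and the only incoming wave at frequency $\nu$ is the injected probe. The surface term is thus proportional to the detected sideband amplitude $Z(\omega)$, and
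\begin{equation}
Z(\omega)=\int d^3r\;q_\omega(\vec r)\,\delta n(\vec r,\omega),\qquad
q_\omega\propto\vec E_c\cdot\vec E_p .
\label{overlap}
\end{equation}
We normalize $Z$ so that a displacement of the end mirror gives $Z=\delta z$.

The recycling mirrors can be left out. With equal arms, light entering either port returns entirely to that port. Power recycling then only rescales $\vec E_c$. Signal recycling multiplies each sideband by a factor common to signal and noise.

\emph{2. The fields in the substrate.}
Put the splitting coating at $z=0$ and the substrate at $0<z<a$, with the laser arriving from $z<0$. Path 1 leads to the arm and path 2 to the dark port. Their directions are $\hat n_{1,2}=(\pm\sin\theta,0,\cos\theta)$. The beams leaving the coating along them are $\vec U_j=\vec e_ju_je^{ik\hat n_j\cdot\vec r}$, where the $\vec e_j$ are real polarization vectors and
\begin{equation}
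u_{1,2}^2=\frac{1}{\pi\eta r_0^2}
\exp\left[-\frac{(x\cos\theta\mp z\sin\theta)^2}{\eta^2r_0^2}-\frac{y^2}{r_0^2}\right].
\label{u}
\end{equation}
The conjugates $\vec U_j^*$ travel towards the coating. It reflects $\vec U_2^*$ into $r\vec U_1$, and $\vec U_1^*$ into $r\vec U_2$, with $r=\sqrt R\,e^{i\chi}$. The arm returns $\vec U_1$ as $e^{i\Phi}\vec U_1^*$ at the carrier frequency. At the sideband frequency the factor is $m=e^{i\Phi+2i\omega\tau}$.

On the dark fringe the carrier is absent from path 2, so
\begin{equation}
\vec E_c\propto\vec U_1+e^{i\Phi}\vec U_1^* .
\end{equation}
The probe occupies both paths:
\begin{equation}
\vec E_p=\vec U_2^*+r\vec U_1+rm\,\vec U_1^*+e^{2i\chi}m\,\vec U_2 .
\label{probe}
\end{equation}
The last coefficient is the sum of $r^2m$, of modulus $R$, and a contribution of modulus $1-R$ from the other arm. All of the probe light returns to the dark port, so the sum has modulus one. The two contributions must therefore be in phase, which gives $e^{2i\chi}m$.

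Define $\vec V_j=\vec e_ju_je^{i\psi_j}$, with
\begin{equation}
\psi_1=k\hat n_1\cdot\vec r-\frac\Phi2,\qquad
\psi_2=k\hat n_2\cdot\vec r+\chi+\frac\Phi2 .
\end{equation}
After removing the factor $e^{i\Phi/2}$ from $\vec E_c$ and the factor $re^{i\Phi/2+i\omega\tau}$ from $\vec E_p$, we have
\begin{align}
q_\omega=\tfrac12\big(\vec V_1+\vec V_1^*\big)\cdot\Big[&e^{-i\omega\tau}\big(\vec V_1+\vec V_2^*/\sqrt R\big)\nonumber\\
+\,&e^{i\omega\tau}\big(\vec V_1^*+\vec V_2/\sqrt R\big)\Big].
\label{qV}
\end{align}
Multiplying out, with $g=\vec e_1\cdot\vec e_2/\sqrt R$, gives
\begin{equation}
q_\omega=u_1^2\cos\omega\tau+\sum_{j=1}^3A_j\cos(\Psi_j-\omega\tau),
\label{formfac}
\end{equation}
where
\begin{align}
A_1&=u_1^2, &\Psi_1&=2\psi_1,\nonumber\\
A_2&=g\,u_1u_2, &\Psi_2&=-\psi_1-\psi_2,\\
A_3&=g\,u_1u_2, &\Psi_3&=\psi_1-\psi_2.\nonumber
\end{align}
The magnitudes $|\nabla\Psi_j|$ are the $Q_j$ of Eq.~(\ref{Qw}). The product $|\vec e_1\cdot\vec e_2|$ equals 1 for s-polarization and $|\cos2\theta|$ for p-polarization.

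The prefactor $\frac12$ in Eq.~(\ref{qV}) is fixed by a smooth perturbation. If this adds a one-way optical path $\ell$, the returning beam acquires the phase $(\omega_0/c)\,\ell\,(1+e^{2i\omega\tau})$. A mirror displacement gives the phase $2(\omega_0/c)\,\delta z\,e^{i\omega\tau}$. Hence $Z=\ell\cos\omega\tau$, in agreement with the first term of Eq.~(\ref{formfac}). For $g=0$ and $\tau=0$, Eq.~(\ref{formfac}) reduces to the BL weight $2u_1^2\cos^2\psi_1$.

The new terms can be checked in two ways without reciprocity. First take s-polarized plane waves, and a thin uniform sheet at depth $z$ with transmission $1+i\varphi$ and reflection $i\varphi$. Let the coating have real reflectivity $r$ from inside and $-r$ from outside. With $k_z=k\cos\theta$, the sheet changes these by
\begin{align}
\delta r_{\rm in}&=i\varphi\,(e^{-ik_zz}+re^{ik_zz})^2,\nonumber\\
\delta r_{\rm out}&=i\varphi\,(1-r^2)\,e^{2ik_zz}.
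\end{align}
Both routes to the dark port involve one transmission, so their phase difference is
\begin{equation}
{\rm Im}\,\frac{\delta r_{\rm in}+\delta r_{\rm out}}{r}
=2\varphi\left[1+\frac{\cos2k_zz}{r}\right].
\end{equation}
The bracket is the average of Eq.~(\ref{formfac}) over $x$, at $\tau=0$ and $u_j=1$.

For the second check, consider the two modes of \cite{Dickmann}, each of which fills only one arm. With $s_j=u_j\cos\psi_j$ and $R=\frac12$, their fields in the substrate are proportional to $s_1+s_2/\sqrt2$ and $s_2/\sqrt2$. The difference of their frequency shifts weights $\delta n$ by the difference of their intensities, $s_1^2+\sqrt2\,s_1s_2$. This is proportional to Eq.~(\ref{formfac}) at $\tau=0$, including both new gratings.

\emph{3. The readout.}
A linear readout forms the combination $\gamma_+Z(\omega)+\gamma_-Z(-\omega)^*$. The gains $\gamma_\pm$ include signal recycling, filters and the local oscillator. The response to mirror motion is $(\gamma_++\gamma_-)\,\delta z$. Referred to displacement, the readout therefore has the form factor
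\begin{equation}
q=\frac{1+\zeta}{2}\,q_\omega+\frac{1-\zeta}{2}\,q_{-\omega}^*,\qquad
\zeta=\frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-}.
\label{zeta}
\end{equation}
Counting photons in the upper sideband measures the spectrum of $Z(\omega)$, which corresponds to $\zeta=1$. Equation (\ref{formfac}) gives
\begin{equation}
q=u_1^2\cos\omega\tau+\sum_{j,\pm}\frac{A_j}{2}
\left(\cos\omega\tau\mp i\zeta\sin\omega\tau\right)e^{\pm i\Psi_j}.
\label{qfull}
\end{equation}

\emph{4. The dissipation.}
We now apply Levin's form of the fluctuation-dissipation theorem \cite{Levin}. If entropy is injected with density $F_0\beta q\cos\omega t$, and the mean dissipated power is $W_{\rm diss}$, then $S^{\delta z}=8k_BTW_{\rm diss}/(\omega F_0)^2$. Write the complex temperature response as $\delta T=-i\omega TF_0\beta\,\Theta/\kappa$. The heat equation becomes
\begin{equation}
\left(-\nabla^2-il_{th}^{-2}\right)\Theta=q,\qquad
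\partial_z\Theta|_{z=0,a}=0 .
\label{heat}
\end{equation}
Since $W_{\rm diss}=(\kappa/2T)\int d^3r\,|\nabla\delta T|^2$,
\begin{equation}
S^{\delta z}=\frac{4k_BT^2\beta^2}{\kappa}\int d^3r\,|\nabla\Theta|^2 .
\label{fdt}
\end{equation}
This holds for complex $q$ too. The real eigenmodes of the Laplacian fluctuate independently, so both sides depend only on the squared moduli of the expansion coefficients of $q$.

A term $Ae^{i\vec Q\cdot\vec r}$ of $q$, with a smooth envelope $A$, drives the response
\begin{equation}
\Theta=\frac{Ae^{i\vec Q\cdot\vec r}}{Q^2-il_{th}^{-2}} .
\label{bulk}
\end{equation}
The relative corrections are of order $1/(Qd)$ for a grating and $l_{th}^2/d^2$ for $Q=0$. To satisfy the boundary condition we add, at each face, a homogeneous solution which decays inwards at the rate $\Lambda=(Q_x^2-il_{th}^{-2})^{1/2}$. Because $|\Lambda|\ge|Q_x|$, its gradient is at most $\sqrt2$ times the normal gradient that it cancels. Because ${\rm Re}\,\Lambda\ge1/(\sqrt2\,l_{th})$, it changes Eq.~(\ref{fdt}) by a fraction of order $l_{th}/d$ at most.

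The seven wavevectors in Eq.~(\ref{qfull}) differ from one another by at least $Q_{\min}=\min(Q_2,Q_3)$. One integration by parts shows that their cross terms in Eq.~(\ref{fdt}) are of relative order $1/(Q_{\min}d)$. The seven terms therefore add in power. Each oscillating term contributes
\begin{equation}
N(Q,\omega)\int d^3r\,|A|^2,
\label{rule}
\end{equation}
where
\begin{equation}
N(Q,\omega)=\frac{4k_BT^2\beta^2}{\kappa Q^2}\,\frac{1}{1+(Ql_{th})^{-4}} .
\label{N}
\end{equation}
The smooth term contributes $(4k_BT^2\beta^2l_{th}^4/\kappa)\int d^3r\,|\nabla A|^2$.

It remains to do three Gaussian integrals. From Eq.~(\ref{u}),
\begin{align}
J\equiv\int d^3r\,u_1^4&=\frac{a'}{2\pi\eta r_0^2},\\
\int d^3r\,|\nabla u_1^2|^2&=\frac{1+\eta^{-2}}{r_0^2}\,J .
\end{align}
The exponent of $u_1^2u_2^2$ is $-2(x^2\cos^2\theta+z^2\sin^2\theta)/(\eta r_0)^2-2y^2/r_0^2$, and so
\begin{equation}
\int d^3r\,u_1^2u_2^2=\frac Ja\int_0^a dz\,e^{-2z^2\sin^2\theta/(\eta r_0)^2}=\xi J .
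\end{equation}
The smooth term of Eq.~(\ref{qfull}) now gives $S_0\cos^2\omega\tau$. For each grating, the squared moduli of the two coefficients add to $\frac12A_j^2(\cos^2\omega\tau+|\zeta|^2\sin^2\omega\tau)$. This proves Eq.~(\ref{result}), with
\begin{equation}
S_1=\frac J2N(Q_1,\omega),\quad
S_{2,3}=\frac{g^2\xi J}{2}N(Q_{2,3},\omega).
\label{SjN}
\end{equation}
Inserting Eq.~(\ref{N}) gives Eq.~(\ref{Sj}).

\section{Travelling-wave layouts}

Suppose now that the beams return to a different spot on the plate, at essentially the same angle of incidence. We mark the beams at the recombination spot with a tilde. The carrier leaves the splitting spot as $\vec V_1$ and comes back as $\tilde V_1^*$. The probe enters at the recombination spot and follows the arms backwards. By reciprocity none of it reaches the laser, so all of it leaves the splitting spot along path 2. The argument for Eq.~(\ref{probe}) is unchanged, and Eq.~(\ref{qV}) becomes
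\begin{align}
q_\omega=\tfrac12\big(\vec V_1+\tilde V_1^*\big)\cdot\Big[&e^{-i\omega\tau}\big(\tilde V_1+\tilde V_2^*/\sqrt R\big)\nonumber\\
+\,&e^{i\omega\tau}\big(\vec V_1^*+\vec V_2/\sqrt R\big)\Big].
\label{qtw}
\end{align}

The four products that mix the two spots have wavenumbers $Q_1$ and $Q_3$. They disappear when the spots are far apart. The other four products do not depend on any overlap between the spots. They are
\begin{align}
&\tfrac12e^{i\omega\tau}\left[u_1^2+g\,u_1u_2\,e^{i(\psi_1+\psi_2)}\right]\nonumber\\
+\,&\tfrac12e^{-i\omega\tau}\left[\tilde u_1^2+g\,\tilde u_1\tilde u_2\,e^{-i(\tilde\psi_1+\tilde\psi_2)}\right].
\label{qsep}
\end{align}
For separated spots we insert this into Eq.~(\ref{zeta}) and apply step 4. Each spot contributes
\begin{equation}
\tfrac14S_0+\tfrac18\left(1+|\zeta|^2\right)g^2\xi JN(Q_2,\omega),
\end{equation}
and their sum is Eq.~(\ref{travelling}).

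Now let the separation be arbitrary and take $\zeta=1$, so that $q=q_\omega$. The two oscillating terms of Eq.~(\ref{qsep}) are the only terms of Eq.~(\ref{qtw}) with wavevectors $+Q_2\hat z$ and $-Q_2\hat z$, respectively. Each contributes $S_2/2$ by Eq.~(\ref{rule}). All other wavevectors add non-negative amounts, so $S^{\delta z}\ge S_2$. The lower sideband is treated in the same way.

The same argument covers the removal of the standing wave by wave plates, with s-polarized light sent out and p-polarized light returned to a coating that has the same $R$ for both. One then replaces $g^2$ by the mean of its two values.

The reason for this persistence is simple. A thermal grating with planes parallel to the coating acts as a weak, fluctuating extension of the coating. It perturbs the splitting itself, whatever happens to the light afterwards.

Equation (\ref{qsep}) also shows a cure. With separated spots and $\vec e_1\cdot\vec e_2=0$, no grating remains. For p-polarization this requires $\theta=45^\circ$. A plate with $n>\sqrt2$ in vacuum cannot reach that angle, but a cube beamsplitter does. A cube also has material on the laser side of the coating. There the carrier occupies two paths and the probe one, and the product of the crossing beams again contains $\cos2\theta=0$. A p-polarized cube with separated spots therefore has only smooth terms of the type $S_0$.

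\section{Non-diffusive heat flow and thermo-chemical noise}

Steps 1--3 did not use the origin of $\delta n$. Consider any homogeneous bulk fluctuation with correlation length much smaller than $d$, and let $N$ be its one-sided spectrum in wavevector and frequency. The noise is $\int d^3p\,(2\pi)^{-3}|\hat q(\vec p)|^2N(\vec p,\omega)$, where $\hat q$ is the Fourier transform of $q$. Each grating gives a peak of $\hat q$ of width $\sim1/d$. Parseval's theorem then gives Eqs.~(\ref{rule}) and (\ref{SjN}) again, with the appropriate $N$.

This matters for silicon. The period of the second grating is $0.23\,\mu$m, and heat flow in silicon departs from Fourier's law already on micron scales \cite{Johnson}. We now show that phonon transport cannot lower the white level below the Fourier value. The argument is an application of the variational method of transport theory \cite{Ziman}. Thermal gratings have been studied with variational methods, and with the full collision matrix, in \cite{Chiloyan}.

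Let phonon mode $\mu$ have energy $E_\mu$, mean occupation $\bar n_\mu$, and velocity component $v_\mu$ along $\vec Q$. Write the deviation of its occupation as $f_\mu\sqrt{\bar n_\mu(\bar n_\mu+1)}$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product summed over modes per unit volume. The linearized Boltzmann equation is
\begin{equation}
\partial_tf+iQvf=-Kf .
\end{equation}
We use only the standard properties of the collision operator $K$. It is symmetric and non-negative, and it commutes with the reversal of phonon momenta. Its null space is spanned by the energy mode $f_0\propto E_\mu\sqrt{\bar n_\mu(\bar n_\mu+1)}$, which we normalize to unity. Below, $K^{-1}$ acts on the complement of $f_0$.

Let $\delta n=\langle b,f\rangle$, where $b$ is real and even under momentum reversal. Different modes may couple to the index differently. A uniform temperature change corresponds to $f=\sqrt{C\rho/(k_BT^2)}\,f_0\,\delta T$, so
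\begin{equation}
\langle b,f_0\rangle^2=k_BT^2\beta^2/(C\rho).
\label{b0}
\end{equation}
In equilibrium the $f_\mu$ are uncorrelated and have unit variance. The regression of their fluctuations gives
\begin{equation}
N=4\,{\rm Re}\,\langle b,f\rangle=4\langle f,Kf\rangle,
\end{equation}
where $f$ now solves $(K+iM)f=b$ with $M=Qv-\omega$.

For any $\phi$ with $M\phi\perp f_0$ we have $\langle\phi,b\rangle=\langle\phi-iK^{-1}M\phi,\,Kf\rangle$. Apply the Cauchy--Schwarz inequality to the form $\langle\cdot,K\cdot\rangle$. The cross terms cancel because $M$ is Hermitian, and
\begin{equation}
N\ge\frac{4|\langle\phi,b\rangle|^2}{\langle\phi,K\phi\rangle+\langle M\phi,K^{-1}M\phi\rangle}.
\label{CS}
\end{equation}

To choose $\phi$, define $\bar v^2=\langle vf_0,vf_0\rangle$, $\epsilon=\omega/(Q\bar v)$, and
\begin{equation}
f_1=vf_0/\bar v,\qquad f_2=(v^2/\bar v^2-1)f_0 .
\end{equation}
The function $f_1$ is odd, $f_2$ is even, and both are orthogonal to $f_0$. For $\phi=f_0+\epsilon f_1$ we find
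\begin{equation}
M\phi=Q\bar v(1-\epsilon^2)f_1+\omega f_2,\qquad
\langle\phi,b\rangle=\langle f_0,b\rangle .
\end{equation}
The bulk diffusivity is $D=\kappa/(C\rho)=\bar v^2\langle f_1,K^{-1}f_1\rangle$. Put $\Gamma=\langle f_1,Kf_1\rangle$ and $t_2=\langle f_2,K^{-1}f_2\rangle$. Equations (\ref{b0}) and (\ref{CS}) then give
\begin{equation}
N\ge\frac{4k_BT^2\beta^2}{\kappa Q^2}
\left[(1-\epsilon^2)^2+\frac{\epsilon^2\Gamma+\omega^2t_2}{DQ^2}\right]^{-1}.
\label{bound}
\end{equation}

As $\omega\to0$ the bracket tends to one. The white levels $w_jS_w$ are therefore lower bounds for every such $K$ and $b$, even when the mean free paths exceed the grating period. For the second grating in silicon, $DQ_2^2=6.9\cdot10^{10}$\,s$^{-1}$. At 17.6\,MHz the bracket is below 1.005 provided that $\bar v\ge10^3$\,m/s, $\Gamma\le10^{13}$\,s$^{-1}$ and $t_2\le10$\,ns. We expect these mild conditions to hold at room temperature.

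The thermo-chemical noise of \cite{BL} follows from the same rule. Take independent impurities with concentration $P$, diffusivity $D_c$ and $\alpha=\partial n/\partial P$. Their index correlation at wavenumber $Q$ is $\alpha^2Pe^{-D_cQ^2|t|}$, so $N=4\alpha^2PD_cQ^2/\omega^2$ for $\omega\gg D_cQ^2$. Since $Q_2^2+Q_3^2=Q_1^2$, Eq.~(\ref{SjN}) gives, for $\omega\tau\ll1$,
\begin{equation}
S^{\delta z}=\frac{4D_cP\alpha^2k^2a'}{\pi\eta r_0^2\omega^2}\left(1+g^2\xi\right).
\end{equation}
This is the BL expression multiplied by $1+g^2\xi$. The factor is at most 1.28 for GEO600, so their conclusion that this noise is negligible there still holds.

\section{Discussion}

The form factor of a beamsplitter is the product of two different fields, the carrier and the time-reversed output mode. Replacing it by the carrier intensity loses two of the three thermal gratings. In GEO600 the omission lowers the predicted white-noise power by 30\% (p) or 60\% (s). The corrected level is still well below the detector's measured noise, and it is relevant mainly to high-frequency upgrades.

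The consequences are larger for thin beamsplitters of high index. The GQuEST design \cite{GQuEST} quotes a total thermal noise of $10^{-21}$\,m\,Hz$^{-1/2}$ and a target signal of $3\cdot10^{-22}$\,m\,Hz$^{-1/2}$. For our illustrative silicon plate, the grating that survives without a standing wave gives about eight times that total in amplitude. This figure scales as $\sqrt{a\xi}/r_0$ and should be re-evaluated for the optics as built. The p-polarized cube removes the term, but we have not assessed its mechanical noise or its optical losses.

Our results are analytic and have not been compared with data. Like \cite{BL}, they leave out the strain that accompanies a temperature fluctuation, which would modify the effective $\beta$ in materials with large thermal expansion. Two signatures could identify the gratings in an experiment: the dependence of $F$ on polarization, and the $\sin^2\omega\tau$ spectrum in the amplitude quadrature.

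\begin{thebibliography}{99}
\bibitem{BGV} V.B. Braginsky, M.L. Gorodetsky and S.P. Vyatchanin, Phys. Lett. A 271 (2000) 303.
\bibitem{BV} V.B. Braginsky and S.P. Vyatchanin, Phys. Lett. A 324 (2004) 345.
\bibitem{BL} B. Benthem and Y. Levin, Phys. Rev. D 80 (2009) 062004, arXiv:0907.1015.
\bibitem{Heinert} D. Heinert, A.G. Gurkovsky, R. Nawrodt, S.P. Vyatchanin and K. Yamamoto, Phys. Rev. D 84 (2011) 062001.
\bibitem{Bruns} F. Bruns \emph{et al.}, Phys. Rev. D 102 (2020) 022006.
\bibitem{Siegel} H. Siegel and Y. Levin, Phys. Rev. D 107 (2023) 022002.
\bibitem{Dickmann} J. Dickmann, S. Kroker, Y. Levin, R. Nawrodt and S. Vyatchanin, \emph{Thermal noise of beam splitters in laser gravitational wave detectors}, arXiv:1809.10994.
\bibitem{Grass} D. Grass, S.M. Vermeulen, I.A.O. MacMillan and L. McCuller, \emph{High-frequency thermal noise in Michelson interferometers}, arXiv:2605.16710.
\bibitem{GQuEST} S.M. Vermeulen \emph{et al.}, \emph{Photon-counting interferometry to detect geontropic space-time fluctuations with GQuEST}, arXiv:2404.07524; see Table I and Appendix A\,5.
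\bibitem{Jungkind} C.M. Jungkind, B.C. Seymour, A. Laeuger and Y. Chen, \emph{Prospects for high-frequency gravitational-wave detection with GEO600}, arXiv:2506.08315.
\bibitem{FT} E.E. Flanagan and K.S. Thorne, LIGO technical report T940063 (1994).
\bibitem{Levin} Y. Levin, Phys. Lett. A 372 (2008) 1941.
\bibitem{Johnson} J.A. Johnson \emph{et al.}, Phys. Rev. Lett. 110 (2013) 025901.
\bibitem{Ziman} J.M. Ziman, \emph{Electrons and Phonons}, Oxford University Press, 1960.
\bibitem{Chiloyan} V. Chiloyan \emph{et al.}, Phys. Rev. B 93 (2016) 155201; arXiv:1711.07151.
\end{thebibliography}
\end{document}
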